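\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\Gamma}
\def\Wh{\mathcal{W}}
\def\rr{\mathsf{r}}
\def\dd{\mathsf{d}}
\def\Zt{\widetilde{Z}}
\def\Re{\operatorname{Re}}

\title{Hypergeometric series of unit argument as Mellin transforms of minuscule Whittaker functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each minuscule weight of a simply laced root system has a Whittaker function of one variable, given by an integral over its heap. We study the Mellin transform $Z(s,\lambda)$ of this function, which is invariant under the Weyl group.

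The functions contiguous to $Z$ span a space whose dimension can be read off from the Coxeter plane. This dimension is two in exactly four cases, of types $A_4$, $A_5$, $D_5$ and $E_6$. We prove that $Z$ is then, up to gamma factors, the general ${}_3F_2(1)$ series, the complementary pair $K$ of Saalsch\"utzian ${}_4F_3(1)$ series, the supplementary pair $L$, and Bailey's pair of very-well-poised ${}_9F_8(1)$ series. The invariances of these four functions are thus the functional equations of Whittaker functions.

We also identify the half-spin case of type $D_6$. For every $d\ge1$, its value at $s=d/4$ is, up to gamma factors, the integral of six spherical functions over all tetrahedra in hyperbolic space of dimension $d+1$. This is an archimedean counterpart of the spinor cone formula of Venkatesh and Wang for $p$-adic $6j$ symbols.
\end{abstract}

\section{Introduction}

Transformations of the series ${}_3F_2(1)$ go back to Thomae. Whipple and Bailey found their analogues for Saalsch\"utzian ${}_4F_3(1)$ series and for very-well-poised ${}_7F_6(1)$ and ${}_9F_8(1)$ series; see \cite{Ba}. Much later it was recognized that these transformations generate Weyl groups. The normalized ${}_3F_2(1)$ series is invariant under $S_5=W(A_4)$ \cite{BLS}. Two combinations $K$ and $L$ of Saalsch\"utzian ${}_4F_3(1)$ series are invariant under $S_6=W(A_5)$ \cite{FGS} and $W(D_5)$ \cite{Mi}, respectively. A combination $M$ of two ${}_9F_8(1)$ series is invariant under $W(E_6)$ \cite{BRS,LJ,Roy}. Green, Mishev and Stade \cite{GMS1} organized the three-term relations among $K$ and $L$ under $W(D_6)$, and in \cite{GMS2} obtained them as limits of relations for $M$.

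These groups are found by composing known transformations and identifying the result. The corresponding Lie algebras play no part in the definitions of the functions. Stade \cite{St} met $L$ in the Mellin transform of a Whittaker function on $GL(4,\R)$, but the Weyl group of $GL(4)$ accounts for only 24 of its 1920 invariances. One would like to know why these groups occur, what singles out these four functions, and which functions come next.

A related question comes from $6j$ symbols. Venkatesh and Wang \cite{VW} show that the $6j$ symbol of principal series of $PGL_2$ over a local field has $W(D_6)$ symmetry; over $\R$ they express it through ${}_4F_3(1)$ series. For unramified $p$-adic representations they find the group $\mathrm{Spin}_{12}$ itself, by evaluating the symbol in terms of the cone of pure spinors. By the Casselman--Shalika formula, the graded character of the coordinate ring of that cone is the Mellin transform of a $p$-adic Whittaker function along a minuscule direction.

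In this paper we consider the archimedean Mellin transform $Z(s,\lambda)$ attached to an arbitrary minuscule weight of a simply laced root system. We prove the following.

\begin{enumerate}
\item[(a)] The functions contiguous to $Z$ span a space of dimension $r$ over the rational functions, where $r$ is the number of Coxeter orbits of weights with nonzero projection to the Coxeter plane. When $r=1$, $Z$ is a quotient of gamma functions.

\item[(b)] There are exactly four cases with $r=2$. In these cases $Z$ is, up to gamma factors, ${}_3F_2(1)$, $K$, $L$ and $M$, with all parameters free. Their $120$, $720$, $1920$ and $51840$ invariances all follow from the symmetry $K_\nu=K_{-\nu}$ of the Bessel function.

\item[(c)] There are exactly five cases with $r=3$. One is a function of eight variables invariant under $W(E_7)$. Another is invariant under the whole group $W(D_6)$ of \cite{GMS1}. At $s=d/4$ the latter is, up to normalization, the $6j$ symbol of the spherical principal series of $SO(d+1,1)$. So the dimension is the Mellin variable of a single Whittaker function of type $D_6$.
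\end{enumerate}

The integral that defines the Whittaker function comes from mirror symmetry. For Grassmannians see \cite{BCKS,GLO,Ob}; the extension to minuscule posets is due to Bondal and Galkin (see \cite{Miu}). Rietsch \cite{Ri} gave a Lie-theoretic model, which is a geometric crystal in the sense of \cite{BK}. Lam and Templier \cite{LT} proved that its differential equation is a deformation of the connection of Frenkel and Gross \cite{FG}. Section 4 is a direct proof, in the coordinates we need, of the facts we use from that theory. Its change of variables is the crystal action.

The identifications in (b) and (c) are the main new results. A precursor of (b), without the parameters $\lambda$, is Golyshev's observation \cite{Go} that Ap\'ery's recurrences for $\zeta(2)$ and $\zeta(3)$ arise from $\mathrm{Gr}(2,5)$ and $\mathrm{OG}(5,10)$. Concerning (c), the $6j$ symbols of $SO(d+1,1)$ were computed for $d=2$ and $d=4$ in \cite{LPRS}. For the compact groups $SO(n)$, Ali\v{s}auskas \cite{Al} found terminating double series, similar in shape to \eqref{D6} below, and the 144 Regge symmetries.

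\section{Definitions and notation}

We write $\G[a,b,\dots]=\G(a)\G(b)\cdots$, where an entry $a\pm z$ stands for two entries. We put $d^*u=du/2\pi i$ and $d^\times x=\prod_j dx_j/x_j$. Barnes integrals are taken over vertical lines on which all gamma arguments in the numerator have positive real part. Identities are proved on an open set of parameters and then continued analytically.

Let $\mathfrak g$ be a simple, simply laced Lie algebra, with simple roots $\alpha_i$, highest root $\theta$, Coxeter number $h$, Weyl group $W$ and simple reflections $w_i$. We identify the Cartan subalgebra $\mathfrak h$ with its dual, so that $(\alpha_i,\alpha_i)=2$. Let $\omega=\omega_k$ be a minuscule weight, and put $\Omega=W\omega$. The corresponding representation $V$ has a basis $v_\mu$ ($\mu\in\Omega$) on which the Chevalley generators act by
$$H_iv_\mu=(\mu,\alpha_i)v_\mu,\qquad E_iv_\mu=v_{\mu+\alpha_i},\qquad F_iv_\mu=v_{\mu-\alpha_i},$$
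where $v_\nu=0$ if $\nu\notin\Omega$. Here $(\mu,\alpha_i)\in\{-1,0,1\}$.

The {\it heap} of $\omega$ is a finite graded poset $P$, with a least and a greatest element, whose elements $p$ carry labels $\kappa(p)$ in the Dynkin diagram. It has the following properties \cite{Gr,Pr}.
\begin{enumerate}
\item[(H1)] The map $I\mapsto\mu_I=\omega-\sum_{p\in I}\alpha_{\kappa(p)}$ is a bijection from the order ideals of $P$ to $\Omega$. An element labeled $i$ can be added to $I$ if and only if $(\mu_I,\alpha_i)=1$.
\item[(H2)] Elements with equal or adjacent labels are comparable. If $p'$ covers $p$, their labels are adjacent.
\end{enumerate}
Let $\widehat P$ be $P$ with a new least element $\hat0$ and a new greatest element $\hat1$. An {\it edge} is a covering pair $p\lessdot p'$ in $\widehat P$.

\begin{Definition}\label{defZ}
For $x\in\R_{>0}^P$ and $q>0$, put $x_{\hat0}=q$ and $x_{\hat1}=1$. For $\lambda\in\mathfrak h$, put
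$$\Phi_P=\sum_{p\lessdot p'}\frac{x_p}{x_{p'}},\qquad x^\lambda=q^{(\lambda,\omega)}\prod_{p\in P}x_p^{-(\lambda,\alpha_{\kappa(p)})}.$$
The {\it minuscule Whittaker function} and its Mellin transform are
$$\Wh(q,\lambda)=\int_{\R_{>0}^P}e^{-\Phi_P}x^\lambda\,d^\times x,\qquad Z(s,\lambda)=\int_0^\infty \Wh(q,\lambda)\,q^s\,\frac{dq}q .$$
We also put $s_\mu=s+(\lambda,\mu)$ and
$$\Xi(s,\lambda)=Z(s,\lambda)\Big/\prod_{\mu\in\Omega}\G(s_\mu).$$
\end{Definition}

For example, in type $A_1$ we have $\Wh=2K_\nu(2\sqrt q)$ with $\nu=(\lambda,\alpha_1)$, and $\Xi=1$.

\section{Known results concerning Barnes and Euler integrals}

We use Barnes' two lemmas \cite[Sections 1.7 and 6.2]{Ba}:
\begin{align}
\int\G[a+u,b+u,c-u,d-u]\,d^*u&=\frac{\G[a+c,a+d,b+c,b+d]}{\G(a+b+c+d)},\label{B1}\\
\int\frac{\G[a+u,b+u,c+u,d-u,e-u]}{\G(g+u)}\,d^*u&=\prod_{y=a,b,c}\frac{\G[y+d,y+e]}{\G(g-y)},\label{B2}
\end{align}
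where $g=a+b+c+d+e$. For arbitrary $g$, writing $\G(c+u)/\G(g+u)$ as a beta integral shows that the left side of \eqref{B2} equals
\begin{equation}\label{B3}
\frac{\G[a+d,b+d,c+d,a+e,b+e]}{\G[g+d,a+b+d+e]}\;{}_3F_2\biggl[\genfrac{}{}{0pt}{}{a+d,\,b+d,\,g-c;}{g+d,\,a+b+d+e;}1\biggr].
\end{equation}
We also use the integrals of de Branges--Wilson \cite{Wi} and Rahman \cite{Ra}. In each, $T$ is the sum of the $t_j$:
\begin{align}
\frac12\int\frac{\prod_{j=1}^4\G[t_j\pm z]}{\G[\pm2z]}\,d^*z&=\frac{\prod_{i<j}\G(t_i+t_j)}{\G(T)},\label{Wil}\\
\frac12\int\frac{\prod_{j=1}^5\G[t_j\pm z]}{\G[\pm2z,T\pm z]}\,d^*z&=\frac{\prod_{i<j}\G(t_i+t_j)}{\prod_j\G(T-t_j)}.\label{Rah}
\end{align}
Finally, put
$$\mathcal B(\xi,\xi';y_1,\dots,y_n)=\frac{1}{\G(\xi+\xi')\prod_j\G[\xi+y_j,\xi'+y_j]}\int w\,\G[\xi\pm w,\xi'\pm w]\prod_j\frac{\G(y_j+w)}{\G(1-y_j+w)}\,d^*w.$$
Bailey's integral analogue of Dougall's theorem \cite[Section 6.7]{Ba} states that
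\begin{equation}\label{Dou}
\mathcal B(\xi,\xi';y_1,\dots,y_4)=\frac1{2\prod_{i<j}\G(1-y_i-y_j)}\qquad\text{if }\ \xi+\xi'+\textstyle\sum_j y_j=1.
\end{equation}

The functions $K$, $L$ and $M$ are defined in \cite{GMS1,GMS2} as combinations of two series. We need only their Barnes integrals, which are collected in \cite[Section 2]{GMS2}, where $K$ is called $J$. If $e+f+g-a-b-c-d=1$, then
\begin{align}
K(a;b,c,d;e,f,g)&=\frac{1}{\sin\pi a\;\G[a,b,c,1+a-e,1+a-f,e-b,e-c,f-b,f-c,g-d]}\notag\\
&\hspace{-6em}\times\int\frac{\G[t+g-d,t+1+a-e,t+1+a-f,b+d-g-t,c+d-g-t,-t]}{\G[t+1+a-d,d-t]}\,d^*t,\label{Kint}\\
L(a,b,c,d;e;f,g)&=\frac1{\pi\prod_{y=a,b,c,d}\G[y,1+y-e]}\notag\\
&\quad\times\int\frac{\G[t+a,t+b,t+c,t+d,1-e-t,-t]}{\G[t+f,t+g]}\,d^*t.\label{Lint}
\end{align}
If $b+c_1+\dots+c_6=2+3a$, then
\begin{equation}\label{Mint}
M(a;b;c_1,\dots,c_6)=\mathcal B\bigl(\tfrac a2,b-\tfrac a2;c_1-\tfrac a2,\dots,c_6-\tfrac a2\bigr).
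\end{equation}

We turn to Euler integrals. Let $\Phi$ be a Laurent polynomial with positive coefficients. Suppose that its exponents generate a cone $C$ of full dimension, and that some linear form $\deg$ equals $1$ on all of them. Let the facets of $C$ be given by linear forms $\ell_j$ that take nonnegative integer values on the exponents. Put
$$I_\Phi(\beta)=\int e^{-\Phi(x)}x^\beta\,d^\times x,$$
the integral being over the positive orthant. Part (a) of the next lemma is in \cite[Section 2]{BFP}, which extends work of Nilsson and Passare. The other parts follow by standard methods.

\begin{Lemma}\label{Euler}
\begin{enumerate}
\item[\rm(a)] The integral converges when $\Re\beta$ is interior to $C$, and $I_\Phi(\beta)/\prod_j\G(\ell_j(\beta))$ is entire.
\item[\rm(b)] Let $\Phi_0$ be the sum of the terms of $\Phi$ on the facet $\ell_1=0$. The residue of $I_\Phi$ along $\ell_1(\beta)=-n$ is a linear combination, with constant coefficients, of the functions $I_{\Phi_0}(\beta+m)$. Here $m$ is a sum of at most $n$ exponents of $\Phi$, and $\ell_1(m)=n$. If $n=0$ and $\ell_1$ is a coordinate, the residue is $I_{\Phi_0}(\beta)$.
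\item[\rm(c)] Let $\Phi,\Phi'$ be two such polynomials. Let $\beta(s),\beta'(s)$ be affine functions of $s$ whose directions are interior to the two cones, with $\deg\beta(s)=\deg\beta'(s)=hs$. If $c$ is a constant and $I_\Phi(\beta(s))-cI_{\Phi'}(\beta'(s))$ is entire, then this difference is zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
(b) After a monomial substitution we may assume that $\ell_1(\beta)=\beta_1$. Take the other coordinates of $\beta$ deep inside the cone of $\Phi_0$. On the region $x_1\le1$, replace $e^{\Phi_0-\Phi}$ by $\sum_{j\le n}(\Phi_0-\Phi)^j/j!$. The error, and the integral over $x_1\ge1$, are holomorphic for $-n-1<\Re\beta_1<1$. Now integrate the remaining monomials in $x_1$.

(c) Integrating out the scaling shows that $I_\Phi(\beta)/\G(\deg\beta)$ is a constant times the integral of $x^\beta\Phi^{-\deg\beta}$ over the orthant modulo scaling. So it is bounded on vertical lines with $\Re s$ large.

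A simplicial refinement of the normal fan of the Newton polytope divides the last integral into finitely many integrals
$$\int_{[0,1]^n}\prod_j y_j^{l_j(s)}\,u(y)^{-hs}\,d^\times y .$$
Here the $l_j$ are nonconstant affine functions, and $u$ is a polynomial that is positive on the closed cube. Cut the cube into small boxes, and in each box expand $u^{-hs}$ in a Taylor series in those variables whose range contains $0$. Cauchy's estimates give a bound $O(e^{A|s|})$ for the continued integral, provided that every $l_j(s)$ stays at a fixed small distance from $\Z$.

By the maximum principle, the given difference divided by $\G(hs)$ is therefore entire of exponential type. It is bounded on one vertical line, hence on each, and it vanishes at $s=0,-1/h,-2/h,\dots$. By Carlson's theorem it is zero.
\end{proof}

The function $Z$ is the Euler integral of $\Phi_P$ in the variables $q$ and $x$. The dual of its cone consists of the order-reversing functions on $\widehat P$ that vanish at $\hat1$. So the facet forms are the indicator functions $\ell_I$ of the sets $I\cup\{\hat0\}$, where $I$ is an order ideal of $P$. The value of $\ell_I$ on the exponent of $q^sx^\lambda$ is $s_{\mu_I}$. Thus {\it $Z$ converges when all $\Re s_\mu>0$, and $\Xi$ is entire}. The pole along $s_\omega=0$ does occur, since its residue is positive for real, strictly antidominant $\lambda$.

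\section{The Weyl group action}

Put $Y_i(y)=y^{H_i}+F_i$, acting on $V$. List $P$ in an order $p_1,\dots,p_n$ extending its partial order, and define
$$v(x)=Y_{\kappa(p_n)}(x_{p_n})\cdots Y_{\kappa(p_1)}(x_{p_1})\,v_\omega,\qquad
\Psi(q,\lambda)=\int v(x)\,e^{-\Phi_P}x^\lambda\,d^\times x=\sum_\mu\psi_\mu v_\mu .$$
By (H2), $v(x)$ does not depend on the order chosen. Its coefficient at the lowest weight $\mu_P$ is $1$, so $\psi_{\mu_P}=\Wh$.

\begin{Proposition}\label{refl}
We have $\Psi(q,w_i\lambda)=\bigl(1+(\lambda,\alpha_i)E_i\bigr)\Psi(q,\lambda)$. In particular, $\Wh$ and $Z$ are invariant under $W$.
\end{Proposition}

\begin{proof}
Let $x_1,\dots,x_m$ be the variables of the elements labeled $i$, in increasing order, and fix all other variables. The terms of $\Phi_P$ that involve $x_j$ add up to $a_j+b_j$, where $a_j=A_j/x_j$ and $b_j=B_jx_j$.

Call an element a {\it neighbor} if its label is adjacent to $i$. As elements are added to an ideal $I$, the number $(\mu_I,\alpha_i)$ rises by one at each neighbor, and falls from $1$ to $-1$ at each element labeled $i$. So exactly two neighbors lie between the $j$th and $(j+1)$st such elements. Let their variables be $y,y'$. By (H2), $(A_{j+1},B_j)$ equals $(y+y',1/y+1/y')$ if they are incomparable, and $(y',1/y)$ if the first lies below the second. In both cases $A_{j+1}/B_j=yy'$.

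Likewise $A_1$ is the variable of the only neighbor below the first element, or is $q$ if $i=k$. And $1/B_m$ is the variable of the only neighbor above the last element, or is $1$ if there is none. It follows that $x^{\alpha_i}=\prod_j a_j/b_j$.

Now put
$$c_j=\frac{a_{j+1}\cdots a_m}{b_j\cdots b_m},\qquad g_j=c_j+\dots+c_m,\qquad g_{m+1}=0,\qquad \phi_j=1/g_j .$$
Then $c_j$ is a constant times $1/(x_jx_{j+1}^2\cdots x_m^2)$. Hence $\phi=\phi_1$ and the differences $\phi_{j+1}-\phi_j$ are coordinates ranging over $\R_{>0}^m$, and the measure $d^\times x$ keeps its form in these coordinates. Adding $t$ to $\phi$, with the differences fixed, replaces $x_j$ by
$$x_j'=x_j+t_j=x_j\,\frac{1+tg_j}{1+tg_{j+1}}.$$
From $b_jc_j=a_{j+1}c_{j+1}$ and $b_mc_m=1$ we get
\begin{equation}\label{tj}
B_mt_m=t,\qquad B_jt_j=\frac{A_{j+1}t_{j+1}}{x_{j+1}x'_{j+1}},\qquad \frac{A_1t_1}{x_1x_1'}=\frac{t\,x^{\alpha_i}}{1+t/\phi}.
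\end{equation}
So the change in $\Phi_P$ telescopes to $t-t\,x^{\alpha_i}/(1+t/\phi)$, while $x^{\alpha_i}$ is divided by $(1+t/\phi)^2$. Further, for $j\ne i$ we have
\begin{align*}
(1+tE_i)\,Y_j(y)&=Y_j(y)\bigl(1+ty^{-(\alpha_i,\alpha_j)}E_i\bigr),\\
(1+tE_i)\,Y_i(y)&=Y_i(y+t)\Bigl(1+\frac{t}{y(y+t)}E_i\Bigr).
\end{align*}
These rules, \eqref{tj} and $E_iv_\omega=0$ give $v(x')=(1+tE_i)v(x)$. Therefore
$$x^{\alpha_i}=\eta^2/\phi^2,\qquad \Phi_P=\Phi^\circ+\phi+\eta^2/\phi,\qquad v(x)=(1+\phi E_i)v^\circ,$$
where $\eta>0$, $\Phi^\circ$ and $v^\circ$ do not depend on $\phi$.

Let $\nu=(\lambda,\alpha_i)$. Then $x^\lambda=(\eta/\phi)^\nu x^{\lambda-\nu\alpha_i/2}$. The second factor is free of $x_1,\dots,x_m$ and is unchanged by $w_i$. The integral over $\phi$ is
$$\int_0^\infty(1+\phi E_i)v^\circ\,(\eta/\phi)^\nu e^{-\phi-\eta^2/\phi}\,\frac{d\phi}\phi=2\bigl(K_\nu(2\eta)+\eta K_{\nu-1}(2\eta)E_i\bigr)v^\circ .$$
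We have $K_{-\nu}=K_\nu$, $\ \eta K_{\nu+1}(2\eta)-\eta K_{\nu-1}(2\eta)=\nu K_\nu(2\eta)$ and $E_i^2=0$. So replacing $\nu$ by $-\nu$ multiplies the right side by $1+\nu E_i$. This operator does not change the lowest coefficient.
\end{proof}

Let $F=\sum_iF_i$, and let $E_\theta$ be the root vector with $E_\theta v_{\omega-\theta}=v_\omega$. Put $\vartheta=q\,d/dq$.

\begin{Proposition}\label{ode}
We have $\vartheta\Psi=(\lambda-F-qE_\theta)\Psi$.
\end{Proposition}

\begin{proof}
Let $R=\sum R_\mu v_\mu$ be the difference of the two sides. Conjugation by $\exp((\lambda,\alpha_i)E_i)$ takes $\lambda-F-qE_\theta$ to $w_i\lambda-F-qE_\theta$. So Proposition \ref{refl} gives
$$R_\mu(w_i\lambda)-R_\mu(\lambda)=(\lambda,\alpha_i)R_{\mu-\alpha_i}(\lambda)\qquad\text{if }(\mu,\alpha_i)=1 .$$
It therefore suffices to show that $R_\omega=0$. We have $\vartheta\Phi_P=q/x_{p_1}$, and the coefficient of $v_\omega$ in $v(x)$ is $\prod_{\kappa(p)=k}x_p$. So we must show that the coefficient of $v_{\omega-\theta}$ is this product divided by $x_{p_1}$.

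Let $\omega-\theta=\mu_I$, and list the elements of $I$ first. Since $(\mu_I,\theta)=-1=(\mu_P,\theta)$ and $\theta$ is dominant, $(\alpha_{\kappa(p)},\theta)=0$ for all $p\notin I$. If a product of operators $F_i$ takes $v_\omega$ to $v_{\omega-\theta}$, the last one applied has $(\omega-\theta,\alpha_i)=-1$. Hence $(\theta,\alpha_i)>0$, and this operator comes from an element of $I$. As $|I|$ operators are needed, they come from exactly the elements of $I$. Each $p\notin I$ then contributes $x_p^{(\omega,\alpha_{\kappa(p)})}$. Finally, $p_1$ is the only element of $I$ labeled $k$, because $(\theta,\omega)=1$.
\end{proof}

\section{The main theorems}

\begin{Definition}
\begin{enumerate}
\item[(a)] We call $Z(s+s',\lambda+\lambda')$ {\it contiguous} to $Z$ if $\lambda'$ lies in the lattice generated by $\Omega$ and $s'+(\lambda',\omega)\in\Z$.
\item[(b)] Let $\zeta\in\mathfrak h$ be an eigenvector of a Coxeter element, with eigenvalue $e^{2\pi i/h}$. The {\it order} of $\omega$ is
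$$r=\frac1h\,\#\{\mu\in\Omega:(\mu,\zeta)\ne0\}.$$
\end{enumerate}
\end{Definition}

The real and imaginary parts of $\zeta$ span the Coxeter plane. So $r$ counts the regular $h$-gons in the projection of $\Omega$ to that plane, with multiplicity.

\begin{Theorem}\label{main}
\begin{enumerate}
\item[\rm(a)] The function $\Xi$ is entire and invariant under $W$.
\item[\rm(b)] The functions contiguous to $Z$ span a space of dimension exactly $r$ over $\C(s,\lambda)$.
\item[\rm(c)] Up to isomorphisms of Dynkin diagrams, the cases of order at most three are
$$\begin{array}{ll}
r=1:&(A_n,\omega_1),\ (D_n,\omega_1);\\
r=2:&(A_4,\omega_2),\ (A_5,\omega_2),\ (D_5,\omega_5),\ (E_6,\omega_1);\\
r=3:&(A_6,\omega_2),\ (A_7,\omega_2),\ (A_5,\omega_3),\ (D_6,\omega_6),\ (E_7,\omega_7).
\end{array}$$
\item[\rm(d)] In the two families of order one, $\Xi$ equals $1$ and $1/\G(2s)$, respectively. In the four cases of order two, after invertible affine changes of variables, $\Xi$ equals respectively
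$$\frac{{}_3F_2(a,b,c;d,e;1)}{\G[d,e,d+e-a-b-c]},\qquad \G(a)\sin\pi a\;K,\qquad \pi L,\qquad 2M .$$
\end{enumerate}
\end{Theorem}

Part (a) was proved in Sections 3 and 4. Part (d) is proved in Section 6, where the changes of variables are given.

\begin{proof}[Proof of part (b)]
Let $\mathbb K=\C(\lambda)$, and let $\mathcal V$ be the $\mathbb K[q^{\pm1}]$-module spanned by the functions $\psi_\mu$. It is stable under $\vartheta$ by Proposition \ref{ode}.

Suppose that an operator $\sum_{n\ge0}q^na_n(\vartheta)$, with $a_n\in\mathbb K[\vartheta]$ and $a_0\neq0$, annihilates $\Wh$. Then $\sum_n a_n(-s-n)Z(s+n,\lambda)=0$. Among the functions $Z(s+n,\lambda)$, only the one with $n=0$ has a pole along $s_\mu=0$. So $a_0$ vanishes at every $(\lambda,\mu)$, and the operator has order at least $|\Omega|$. Hence $\mathcal V$ is free on the $\psi_\mu$. Its quotient by the differential submodule generated by $\Wh$ is a finitely generated torsion module with a connection, and so is zero.

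Let $\mathcal C$ be the $\mathbb K(s)$-span of the functions $Z(s+n,\lambda)$, $n\in\Z$. The Mellin transform is injective and takes $\vartheta$ to $-s$. Therefore
$$\mathcal C\cong\mathbb K(s)\otimes_{\mathbb K[\vartheta]}\mathcal V=\operatorname{coker}\bigl(\vartheta+s\ \text{on}\ \mathbb K(s)\otimes_{\mathbb K}\mathcal V\bigr).$$
The kernel of $\vartheta+s$ is zero, as one sees from the lowest power of $q$. By Deligne's index formula \cite[Section 2.9]{Ka}, $\dim\mathcal C$ is then the sum of the irregularities of the connection at $0$ and $\infty$.

The point $0$ is regular singular. At $\infty$ we argue as in \cite{FG}. Put $q=t^h$, and let $\rho$ be the half-sum of the positive roots. Then
$$t\frac{d}{dt}\,t^{-\rho}\Psi=\bigl(h\lambda-\rho-ht(F+E_\theta)\bigr)\,t^{-\rho}\Psi .$$
By Kostant \cite{Ko}, $F+E_\theta$ is semisimple and conjugate to a nonzero multiple of $\zeta$. The irregularity in $t$ is therefore its rank on $V$, which is $rh$. So the irregularity in $q$ is $r$, and $\dim\mathcal C=r$.

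Finally, $\psi_\omega=q^{(\omega,\omega)}\Wh(q,\lambda-\omega)$. So translation by $((\omega,\omega),-\omega)$ maps $\mathcal C$ into itself, and onto itself by a dimension count. The same holds for the $W$-conjugates of this translation. Together with $(1,0)$, they generate all contiguous translations.
\end{proof}

\begin{proof}[Proof of part (c)]
For $(A_{n-1},\omega_k)$, the number $nr$ counts the $k$-element sets of $n$th roots of unity with nonzero sum. So $r=1$ for $k=1$, $\ r=\lfloor(n-1)/2\rfloor$ for $k=2$, and $r=3$ for $(n,k)=(6,3)$. A set of size $k-1$ lies in at most one $k$-set with sum zero. Hence $r\ge\frac1n\binom nk\frac{n-k}{n-k+1}\ge4$ if $3\le k\le n/2$ and $n\ge7$.

For $D_n$ we have $\zeta=(1,\epsilon,\dots,\epsilon^{n-2},0)$, where $\epsilon=e^{\pi i/(n-1)}$. So $\omega_1$ has order one. For a half-spin weight, $(2n-2)r$ counts the nonzero sums $\sum_{j=0}^{n-2}\pm\epsilon^j$. No such sum vanishes for $n=5$, and two vanish for $n=6$. Two vanishing sums differ in at least three signs, so at most $2^{n-1}/n$ vanish. Hence $r\ge2^{n-2}/n>4$ for $n\ge7$.

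A weight orthogonal to $\zeta$ is orthogonal to its Galois conjugates. Such weights therefore lie in a plane for $E_6$, and on a line for $E_7$. In type $E_6$ distinct weights make an angle of at least $\arccos\frac14$. So there are at most four such weights for $E_6$, and at most two for $E_7$. Since $27=2\cdot12+3$ and $56=3\cdot18+2$, the orders are $2$ and $3$.
\end{proof}

Our second theorem identifies the case $(D_6,\omega_6)$. Let $\mathbb H$ be hyperbolic space of dimension $d+1$, with points $X=(x,z)\in\R^d\times\R_{>0}$ and measure $dX=z^{-d-1}dx\,dz$. Put $Q(X,y)=z/(z^2+|x-y|^2)$ for $y\in\R^d$, and $Q(X,\infty)=z$. The spherical function, equal to $1$ on the diagonal and even in $l$, is
\begin{equation}\label{sph}
\varphi_l(X,X')=\gamma_d\int_{\R^d}Q(X,y)^{d/2+l}\,Q(X',y)^{d/2-l}\,dy,\qquad \gamma_d=\frac{\G(d)}{\pi^{d/2}\G(d/2)}.
\end{equation}
Attach parameters $l_{ij}=l_{ji}$ to the edges of a tetrahedron with vertices $1,2,3,4$, and put
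$$\lambda=\tfrac12\,(l_{12}+l_{34},\ l_{12}-l_{34},\ l_{13}+l_{24},\ l_{13}-l_{24},\ l_{14}+l_{23},\ l_{14}-l_{23}).$$
The half-spin weights are the vectors $(\pm\frac12,\dots,\pm\frac12)$ with an even number of minus signs. So the 32 forms $s_\mu$ are the forms $s+\frac12(\pm l_{ij}\pm l_{ik}\pm l_{im})$, where $\{i,j,k,m\}=\{1,2,3,4\}$. We say that these eight forms {\it belong} to the vertex $i$.

\begin{Theorem}\label{tetra}
Let $Z$ be the function of type $(D_6,\omega_6)$, and let $d\ge1$. Suppose that all $\Re s_\mu>0$ at $s=d/4$, as is the case when the $l_{ij}$ are imaginary. Then, for any $X_1\in\mathbb H$,
\begin{equation}\label{tetraeq}
\int_{\mathbb H\times\mathbb H\times\mathbb H}\ \prod_{i<j}\varphi_{l_{ij}}(X_i,X_j)\,dX_2\,dX_3\,dX_4=\frac{\pi^{3d/2}\,\G(d)^5}{8\,\G(d/2)^6}\cdot\frac{Z(d/4,\lambda)}{\prod_{i<j}\G[d/2\pm l_{ij}]}.
\end{equation}
In particular, the left side times $\prod_{i<j}\G[d/2\pm l_{ij}]$ is invariant under $W(D_6)$, and the left side satisfies a four-term recurrence in $d$, with step $4$.
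\end{Theorem}

The left side is the spherical function form of the $6j$ symbol. The cases $d=1$ and $d=2$ correspond to $PGL_2(\R)$ and $PGL_2(\C)$. We prove \eqref{tetraeq} in Section 7; the last sentence then follows from Theorem \ref{main}.

\section{Explicit derivation of the Barnes integrals}

A {\it flow} assigns a complex number $y_e$ to each edge $e=(p\lessdot p')$, so that $\prod_e(x_p/x_{p'})^{y_e}=q^sx^\lambda$. This means that the edge leaving $\hat0$ carries $s_\omega$, and that at each $p\in P$ the outflow exceeds the inflow by the {\it gain} $-(\lambda,\alpha_{\kappa(p)})$.

Apply $e^{-t}=\int\G(y)t^{-y}d^*y$ to the edges outside a spanning tree of $\widehat P$, and use the monomials of the tree edges as variables. We obtain
\begin{equation}\label{flow}
Z=\int_{\text{flows}}\ \prod_e\G(y_e),
\end{equation}
with one factor $d^*y_e$ for each edge outside the tree.

We draw heaps as arrays of cells $(i,j)$, with edges pointing right and down. Let $\rr_{ij}$ and $\dd_{ij}$ be the flows leaving $(i,j)$ in these two directions. The circulation around the square with upper left corner $(i,j)$ can be integrated by \eqref{B1}. This replaces its four edge factors by $\G[y_1,y_2,y_3,y_4]/\G(y_1+y_4)$, where
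$$[i,j]:=(y_1,y_2,y_3,y_4)=(\rr_{ij}+\dd_{ij},\ \rr_{ij}+\rr_{i+1,j},\ \dd_{i,j+1}+\dd_{ij},\ \dd_{i,j+1}+\rr_{i+1,j}).$$
We may do this for any set of squares with no common edges. All the quadruples listed below follow from conservation of flow.

For $(A_n,\omega_1)$ the heap is a chain, so $\Xi=1$. For $(D_n,\omega_1)$ it has a single square, with $y_1+y_4=2s$, so $\Xi=1/\G(2s)$.

\subsection{Types $A_4$ and $A_5$}

For $(A_{n-1},\omega_2)$ the forms $s_\mu$ can be written $t_i+t_j$, with $1\le i<j\le n$. The heap is a $2\times(n-2)$ rectangle. We have $s_\omega=t_1+t_2$, and the gain at $(i,j)$ is $t_{j-i+3}-t_{j-i+2}$.

\begin{Proposition}
For $(A_4,\omega_2)$, $\Xi$ is the first function in Theorem \ref{main}(d), with
$$(a,b,c;d,e)=(t_1+t_4,\ t_2+t_4,\ t_1+t_2;\ t_1+t_2+t_3+t_4,\ t_1+t_2+t_4+t_5).$$
For $(A_5,\omega_2)$ we have $\Xi=\G(a)\sin\pi a\;K(a;b,c,d;e,f,g)$, where
$$(t_1,\dots,t_6)=(m-d,\ f-m,\ e-m,\ m-c,\ m-b,\ g-m),\qquad m=\tfrac12(b+c+d).$$
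\end{Proposition}

\begin{proof}
Put $\rr_{12}=t_4-u$. Then $\rr_{22}=t_3+u$ and $[1,1]=(t_1+t_3,\,t_2+t_3,\,t_1+u,\,t_2+u)$. For $n=5$, the remaining edges carry $t_1+t_2$, $\ t_5-u$ and $t_4+t_5$. So
$$\Xi=\frac1{\prod_{i\le3<j}\G(t_i+t_j)}\int\frac{\G[t_1+u,t_2+u,t_3+u,t_4-u,t_5-u]}{\G(t_1+t_2+t_3+u)}\,d^*u,$$
and \eqref{B3} gives the claim.

For $n=6$ we also integrate $[1,3]=(t_5-u,\,t_4+t_5,\,t_6-u,\,t_4+t_6)$. The remaining edges carry $t_1+t_2$ and $t_5+t_6$. So
$$\Xi=\frac1{\prod_{i\le3<j}\G(t_i+t_j)}\int\frac{\G[t_1+u,t_2+u,t_3+u,t_4-u,t_5-u,t_6-u]}{\G[t_1+t_2+t_3+u,\ t_4+t_5+t_6-u]}\,d^*u .$$
Now put $u=t+t_6$ and compare with \eqref{Kint}.
\end{proof}

\subsection{Types $D_5$ and $D_6$}

For $(D_n,\omega_n)$ put $z_j=-\lambda_{n-j}$. For $S\subseteq\{0,\dots,n-1\}$ put $s_S=s_\omega+\sum_{j\in S}z_j$. The forms $s_\mu$ are the $s_S$ with $|S|$ even, and the forms of complementary sets add up to $2s$. Put $N=s_\emptyset+s_{012}$.

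The heap consists of the cells with $1\le i\le j\le n-1$. The gain at $(i,j)$ is $z_{j-i+1}-z_{j-i}$ if $j>i$, and $z_1-(-1)^iz_0$ if $j=i$.

\begin{Proposition}
For $(D_5,\omega_5)$ we have
$$\Xi=\pi L(s_{03},s_{13},s_{23},s_{0123};\ 1+z_3-z_4;\ N+z_3,\ 2s+z_3).$$
For $(D_6,\omega_6)$, with $S$ running over subsets of $\{0,1,2\}$, we have
\begin{align}
Z&=\prod_{|S|\ \mathrm{even}}\G[s_S,2s-s_S]\notag\\
&\quad\times\iint\frac{\prod_{j=3}^5\G[u+z_j,v-z_j]\ \prod_{|S|\ \mathrm{odd}}\G[s_S-u,\,2s-s_S-v]}{\G[N-u,\ 4s-N-v,\ u+v,\ 2s-u-v]}\,d^*u\,d^*v.\label{D6}
\end{align}
\end{Proposition}

\begin{proof}
Put $\rr_{13}=u+z_3$. In both cases the first two edges carry $s_\emptyset$ and $s_{01}$, and
$$[1,2]=(s_{02},\ s_{12},\ s_0-u,\ s_1-u).$$
For $n=5$ we have $\dd_{14}=u+z_4$ and $[2,3]=(s_2-u,\,s_{012}-u,\,s_{34},\,s_{0134})$. The last two edges carry $s_{0234}$ and $s_{1234}$. So, with $S$ running over the odd subsets of $\{0,1,2\}$,
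\begin{equation}\label{D5}
\Xi=\frac1{\prod_S\G[s_S+z_3,s_S+z_4]}\int\frac{\G[u+z_3,u+z_4]\prod_S\G(s_S-u)}{\G[N-u,\ N+z_3+z_4-u]}\,d^*u .
\end{equation}
Now put $u=-t-z_3$ and compare with \eqref{Lint}.

For $n=6$ put $\dd_{25}=v-z_3$. The last two edges carry $s_{2345}$ and $s_{012345}$, and
\begin{align*}
[1,4]&=(u+z_4,\ v-z_5,\ u+z_5,\ v-z_4),\\
[2,3]&=(s_2-u,\ s_{012}-u,\ s_{345}-v,\ s_{01345}-v),\\
[3,4]&=(s_{02345}-v,\ s_{12345}-v,\ s_{0345},\ s_{1345}).
\end{align*}
This accounts for all 22 edges and gives \eqref{D6}.
\end{proof}

\subsection{Type $E_6$}

The 27 forms $s_\mu$ can be written
$$t_i+t_j\ \ (1\le i<j\le6),\qquad m-t_j,\qquad m'-t_j,\qquad\text{where }\ m+m'=t_1+\dots+t_6=3s.$$
With Bourbaki's labels, the heap is
$$\begin{array}{cccccccc}
1&3&4&5&6&&&\\
&&2&4&5&&&\\
&&&3&4&2&&\\
&&&1&3&4&5&6
\end{array}$$
Here $s_\omega=m-t_1$. The gains at the labels $1,3,4,5,6$ are $t_1-t_2,\ t_2-t_3,\dots,t_5-t_6$, and the gain at the label $2$ is $t_4+t_5+t_6-m$.

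\begin{Proposition}
Put $T=t_1+t_2+t_3+t_4$. For $(E_6,\omega_1)$ we have
$$\Xi=2M(T+2t_5-1;\ 3s-1;\ t_1+t_5,\ t_2+t_5,\ t_3+t_5,\ t_4+t_5,\ m-t_6,\ m'-t_6).$$
\end{Proposition}

\begin{proof}
We may assume that all $t_j$ are near $2$ and that $m,m'$ are near $6$. We take $\Re u=\Re v=1$, $\Re z=0$ and $\Re w=4$. All the integrands below then decay exponentially, so the order of integration is immaterial.

The three edges at each end carry $m-t_1,m-t_2,m-t_3$ and $m'-t_4,m'-t_5,m'-t_6$. Put $\rr_{14}=t_6-u$ and $\dd_{34}=t_2-v$. Then $\dd_{15}=t_5-u$, $\ \rr_{44}=t_1-v$, and
\begin{align*}
[1,3]&=(m-t_4,\ t_5+t_6,\ m-t_5-t_6+u,\ t_4+u),\\
[2,4]&=(t_3+u,\ u+v,\ t_3+t_4,\ t_4+v),\\
[3,5]&=(t_3+v,\ t_1+t_2,\ m'-t_1-t_2+v,\ m'-t_3).
\end{align*}
Hence
\begin{align*}
Z&=\G[t_1+t_2,t_5+t_6]\prod_{j\le4}\G(m-t_j)\prod_{j\ge3}\G(m'-t_j)\\
&\quad\times\iint\frac{\G[t_5-u,t_6-u,m-t_5-t_6+u]}{\G(m+u)}\cdot\frac{\G[t_1-v,t_2-v,m'-t_1-t_2+v]}{\G(m'+v)}\\
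&\qquad\qquad\times\frac{\G[t_3+u,t_4+u,t_3+v,t_4+v,u+v,t_3+t_4]}{\G(t_3+t_4+u+v)}\,d^*u\,d^*v .
\end{align*}
The last quotient is the integral \eqref{Wil} with parameters $u,v,t_3,t_4$. When we insert it, the integrals over $u$ and $v$ separate, and each is balanced in the sense of \eqref{B2}. Evaluating them gives
\begin{equation}\label{E6}
\Xi\,\prod_{i<j}\G(t_i+t_j)=\frac12\int\frac{\prod_{j=1}^6\G[t_j\pm z]}{\G[\pm2z,\ m\pm z,\ m'\pm z]}\,d^*z .
\end{equation}

To pass to $M$ we follow Rahman's treatment \cite{Ra} of the basic case. Put
$$\xi=t_5+\tfrac{T-1}2,\qquad\xi'=t_6+\tfrac{T-1}2,\qquad y=\tfrac{T+1}2-m,\qquad y'=\tfrac{T+1}2-m',$$
and
$$k(w)=\frac{w\,\G[\xi\pm w,\ \xi'\pm w,\ y+w,\ y'+w]}{\G[1-y+w,\ 1-y'+w,\ \xi+\xi',\ \xi+y,\ \xi+y',\ \xi'+y,\ \xi'+y']}.$$
Formula \eqref{Dou}, with the four parameters $y$, $y'$ and $\frac{1-T}2\pm z$, reads
$$\int k(w)\,\frac{\G[w+\frac{1-T}2\pm z]}{\G[w+\frac{1+T}2\pm z]}\,d^*w=\frac{\G[t_5\pm z,\ t_6\pm z]}{2\,\G[T,\ t_5+t_6,\ m\pm z,\ m'\pm z]}.$$
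Insert this in \eqref{E6}, and integrate over $z$ by \eqref{Rah}, with fifth parameter $w+\frac{1-T}2$. Writing $y_j=t_j+\frac{1-T}2$, we find that \eqref{E6} equals
$$2\,\G(t_5+t_6)\prod_{i<j\le4}\G(t_i+t_j)\int k(w)\prod_{j=1}^4\frac{\G(y_j+w)}{\G(1-y_j+w)}\,d^*w .$$
Since $\xi+y_j=t_j+t_5$ and $\xi'+y_j=t_j+t_6$, this says that $\Xi=2\mathcal B(\xi,\xi';y_1,\dots,y_4,y,y')$. Now use \eqref{Mint}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Derivation of the tetrahedral formula}

From now on $\omega$ is the half-spin weight of $D_6$. We first write the left side of \eqref{tetraeq} in terms of a second Euler integral $\Zt$. We then show that $Z$ and $\Zt$ have the same residues. The last step is modeled on Givental's use of recursions for residues in \cite{Gi}.

\subsection{Reduction to a wheel}

Put $\sigma=2s$. For $i<j$ put $\Delta_{ij}=\sigma+l_{ij}$ and $\Delta_{ji}=\sigma-l_{ij}$. The six edges of the tetrahedron are the vertices of an octahedron. To the edge of this octahedron that joins $\{i,j\}$ to $\{i,k\}$ we give the exponent $\frac12(\Delta_{ij}+\Delta_{ik}-\Delta_{im})$. The four exponents at any vertex of the octahedron add up to $2\sigma$. It follows that opposite faces have equal exponent sums.

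Deleting the vertex $\{1,2\}$ leaves a wheel with four spokes. Number its rim vertices by $\Z/4\Z$. Let $b_i$ be the exponent of the $i$th spoke, and $a_i$ that of the rim edge $(i,i+1)$. Then $\sum a_i=\sum b_i=2\sigma$. Put
$$c_i=2\sigma-b_i-a_{i-1}-a_i,\qquad \tau_i=a_i+b_i+b_{i+1}-\sigma .$$
The $c_i$ are the exponents of the deleted edges. The $\tau_i$ are, in some order, the four forms $\frac12(\Delta_{ij}+\Delta_{ik}+\Delta_{im})-\sigma$. The 32 forms $s_\mu$ are therefore
$$a_i,\ \ b_i,\ \ c_i,\ \ \tau_i,\ \ \sigma-a_i,\ \ \sigma-b_i,\ \ \sigma-c_i,\ \ \sigma-\tau_i .$$

Attach a variable to each edge of the wheel. Let $U$ be the sum, over spanning trees, of the product of the variables in the tree; it has degree four. With $\beta=(a,b)$, define
$$\Zt(s,\lambda)=4\,I_U(\beta)\prod_i\G[c_i,\tau_i].$$
Integrating out the scaling gives
\begin{equation}\label{proj}
4\,I_U(\beta)=\G(\sigma)\int x^\beta\,U^{-\sigma}\,d^\times x,
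\end{equation}
where on the right one variable is set equal to $1$. Also $\Zt/4$ is the Euler integral of the sum of $U$ and eight new variables. Its exponent has degree $\sigma+\sum c_i+\sum\tau_i=10s$.

\begin{Proposition}\label{wheel}
\begin{enumerate}
\item[\rm(a)] The function $\Zt/\prod_\mu\G(s_\mu)$ is entire.
\item[\rm(b)] Formula \eqref{tetraeq} holds with $\Zt$ in place of $Z$.
\item[\rm(c)] The function $\Zt$ is invariant under $W(D_6)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(a) By Edmonds' description of the spanning tree polytope \cite{Ed}, its facets come from nonnegativity of the coordinates, from single edges, and from proper $2$-connected induced subgraphs. The last are the four triangles, the four complements of a rim vertex, and the rim. The resulting forms are
$$a_i,\ \ b_i,\ \ \sigma-a_i,\ \ \sigma-b_i,\ \ \sigma-\tau_i,\ \ \sigma-c_i,\ \ \sigma .$$
So we need only exclude poles along $\sigma=-n$.

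The part $U_0$ of $U$ on the facet of the rim is the sum of the spoke variables times the tree polynomial of the rim. For an exponent $(a',b')$ of degree $\sigma'$ in the span of this facet, two Dirichlet integrals give
$$I_{U_0}(a',b')=\text{const}\cdot\frac{\prod_i\G[b_i',\ \sigma'-a_i']}{\G(\sigma')}.$$
In Lemma \ref{Euler}(b) only the values $\sigma'=-n,\dots,0$ occur. So the residue is zero.

(b) We may take the $l_{ij}$ real, so that all integrands are positive. The general case follows by domination and analyticity. We use the integral \cite{FMMR}
\begin{equation}\label{three}
\int_{\mathbb H}\prod_{j=1}^3Q(X,y_j)^{\Delta_j}\,dX=\frac{\pi^{d/2}\,\G\bigl(\frac12(\Delta_1+\Delta_2+\Delta_3-d)\bigr)}{2\,\G[\Delta_1,\Delta_2,\Delta_3]}\prod_{j<k}\frac{\G(\nu_{jk})}{|y_j-y_k|^{2\nu_{jk}}},
\end{equation}
where $\nu_{12}=\frac12(\Delta_1+\Delta_2-\Delta_3)$, and so on. It remains true for $y_3=\infty$ if the distances to $y_3$ are omitted.

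Take $X_1=(0,1)$. The function $\varphi_{l_{12}}(X_1,X_2)$ is the average of $z_2^{\Delta_{21}}$ over the rotations about $X_1$. The rest of the integral is invariant under these rotations. So we may replace this function by $Q(X_1,\infty)^{\Delta_{12}}Q(X_2,\infty)^{\Delta_{21}}$. To the other five factors we apply \eqref{sph}. This introduces a point $y_0\in\R^d$ for the hub of the wheel, and points $y_1,\dots,y_4$ for the rim.

Now integrate over $X_1$ as well, against $\delta(x_1)\delta(\log z_1)$. By translation invariance we may replace $\delta(x_1)$ by $\delta(y_0)$. Apart from $\delta(\log z_1)$, the resulting measure is invariant under dilations, so we may replace that factor by $\delta(\log|y_1|)$. Applying \eqref{three} four times, we find that the left side of \eqref{tetraeq} equals
$$\frac{\gamma_d^5\,\pi^{2d}\prod_i\G[c_i,\tau_i]}{16\prod_{i<j}\G[d/2\pm l_{ij}]}\int\prod_{e=\{j,k\}}\frac{\G(\beta_e)}{|y_j-y_k|^{2\beta_e}}\ \delta(\log|y_1|)\,dy_1\cdots dy_4,$$
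where $e$ runs over the edges of the wheel and $y_0=0$.

Write each factor as $\int x_e^{\beta_e}\exp(-x_e|y_j-y_k|^2)\,d^\times x_e$. Since $x_e$ has weight $-2$ under dilations, we may replace $\delta(\log|y_1|)$ by $2\delta(\log x_e)$ for one edge $e$. By the matrix-tree theorem, the Gaussian integral over the $y_j$ is $\pi^{2d}U^{-d/2}$. Now \eqref{proj} gives (b).

(c) By (b), $\Zt(d/4,\lambda)$ is invariant under the group $W'$, of order $2^6\cdot24$, generated by the sign changes of the $l_{ij}$ and the symmetries of the tetrahedron. For imaginary $\lambda$ and $\Re s\ge\frac14$, the integral modulo scaling shows that $\Zt/\G(10s)=O(e^{A\Re s})$. So Carlson's theorem gives this invariance for all $s$.

A linear map that permutes $\Omega$ preserves $\sum_\mu(\lambda,\mu)^2$, so it permutes the roots, which are the shortest differences of weights. Hence it lies in $W(D_6)$. In particular $W'\subset W(D_6)$. Comparing orders, we see that $W'$ is the full inverse image of the stabilizer of the partition $12|34|56$ under $W(D_6)\to S_6$. So $W'$ is a maximal subgroup, and we need only one more invariance.

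The wheel is its own planar dual, with spokes and rim edges exchanged. Inverting all the variables in \eqref{proj} therefore shows that $I_U$ is unchanged when each edge receives $\sigma$ minus the exponent of its dual edge. This substitution exchanges the $c_i$ with the $\tau_i$. So it fixes $s$ and $\Zt$, and permutes the $s_\mu$. It is not in $W'$, because the $\tau_i$ belong to four different vertices of the tetrahedron and the $c_i$ to only two.
\end{proof}

\subsection{Comparison of residues}

Two distinct half-spin weights differ in $2$, $4$ or $6$ signs. We call this number their distance, and write $\mu'\sim\mu$ if it is $2$. The stabilizer of $\mu$ is transitive on the 15 weights at distance $2$, and on the 15 weights at distance $4$. Put
$$G_\mu(\lambda)=\prod_{\mu'\sim\mu}\G\bigl((\lambda,\mu'-\mu)\bigr).$$
The degree of a rational function is the degree of its numerator minus that of its denominator.

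\begin{Proposition}\label{res}
For each of $Z$ and $\Zt$, the residue along $s_\mu=-n$ has the form $G_\mu(\lambda)\rho_n(\lambda)$. Here $\rho_0=1$. For $n\ge1$, $\rho_n$ is a rational function of negative degree, whose poles lie on hyperplanes $(\lambda,\mu'-\mu)\in\Z$ with $\mu'\sim\mu$.
\end{Proposition}

By invariance, we may choose $\mu$ freely in proving each assertion.

\begin{proof}[Proof for $Z$]
In \eqref{D6}, the pole along $s_{03}=0$ comes from the pinch between $\G(u+z_3)$ and $\G(s_0-u)$. The residue is obtained by deleting these two factors and putting $u=-z_3=s_0$. Then $\G[u+v,2s-u-v]$ cancels against $\G[v-z_3,2s-s_0-v]$, and the integral over $v$ is given by \eqref{B2}. The result is the product of the $\G(s_S)$ for
$$S=\emptyset,\ 01,\ 02,\ 04,\ 05,\ 13,\ 23,\ 34,\ 35,\ 0123,\ 0134,\ 0135,\ 0234,\ 0235,\ 0345 .$$
These are the sets at distance $2$ from $03$. So $\rho_0=1$.

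Next let $\mu$ be the lowest weight. By Proposition \ref{ode}, the Mellin transform of $\Psi$ satisfies
$$\widehat\Psi(s)=(s+\lambda-F)^{-1}E_\theta\,\widehat\Psi(s+1).$$
It is holomorphic for large $\Re s$. So for generic $\lambda$ its residue at $s_\mu=0$ lies in the kernel of $s+\lambda-F$, and equals $G_\mu v_\mu$. Hence $\rho_n$ is the coefficient of $v_\mu$ in
$$(D_n-F)^{-1}E_\theta\cdots(D_1-F)^{-1}E_\theta\,v_\mu,\qquad\text{where }\ D_jv_{\mu'}=\bigl((\lambda,\mu'-\mu)-j\bigr)v_{\mu'}.$$
Expand the inverses in powers of $FD_j^{-1}$. Since $\theta$ has height $9$, each contributing term contains $9n$ such factors. Each of them brings a nonconstant linear denominator, because $Fv_\mu=0$. So $\rho_n$ is rational, of degree at most $-9n$.

It remains to exclude poles for $\mu'$ at distance $4$ or $6$. We may assume that $\mu=\mu_I$ and $\mu'=\mu_J$ with $I$ and $J$ incomparable: take the pair $03,12$ or the pair $05,1234$. Then $\ell_I+\ell_J=\ell_{I\cap J}+\ell_{I\cup J}$. So the three independent forms $\ell_I$, $\ell_J$, $\ell_{I\cap J}$ vanish on the intersection of the facets of $I$ and $J$. Thus $\ell_J$ does not define a facet of the facet of $I$. By Lemma \ref{Euler}(a) and (b), the residue has no pole along $(\lambda,\mu'-\mu)\in\Z$.
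\end{proof}

\begin{proof}[Proof for $\Zt$]
Take $s_\mu=a_4$. The facet polynomial $U_0$ is now the tree polynomial of the wheel with the rim edge $(4,1)$ deleted.

In an integral like \eqref{proj}, two parallel edges with exponents $\nu,\nu'$ may be merged into one with exponent $\nu+\nu'$, at the cost of the beta factor $B(\nu,\nu')$. Two edges in series may be merged into one with exponent $\nu+\nu'-\sigma$, at the cost of $B(\sigma-\nu,\sigma-\nu')$. The new variable is $x+x'$ in the first case and $xx'/(x+x')$ in the second. These rules reduce our graph to a single edge. For arbitrary exponents $a_1,a_2,a_3,b_1,\dots,b_4$ with sum $4\sigma$, they give
\begin{equation}\label{fan}
4\,I_{U_0}=\G(\sigma-a_2)\,\chi(a_1,b_1,b_2)\,\chi(a_3,b_4,b_3),
\end{equation}
where
$$\chi(a,b,b')=\frac{\G[\sigma-a,\ \sigma-b,\ a+b-\sigma,\ b',\ 2\sigma-a-b-b']}{\G[2\sigma-a-b,\ a+b+b'-\sigma]}.$$

At $a_4=0$ the denominator of \eqref{fan} is $\G[c_1,c_4,\tau_1,\tau_3]$. So the residue of $\Zt$ is the product of the gamma functions of the 15 forms
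\begin{gather*}
\sigma-a_1,\ \ \sigma-a_2,\ \ \sigma-a_3,\ \ \sigma-b_1,\ \ b_2,\ \ b_3,\ \ \sigma-b_4,\\
\sigma-c_1,\ \ c_2,\ \ c_3,\ \ \sigma-c_4,\ \ \sigma-\tau_1,\ \ \tau_2,\ \ \sigma-\tau_3,\ \ \tau_4 .
\end{gather*}
By Proposition \ref{wheel}(c), the corresponding set of weights is stable under the stabilizer of $\mu$. One of $\tau_2,\tau_4$ differs from $a_4$ only in the sign of one $l_{ij}$, and so is at distance $2$. Hence the set is $\{\mu':\mu'\sim\mu\}$, and $\rho_0=1$.

By Lemma \ref{Euler}(b), the residue along $a_4=-n$ is a linear combination of terms $I_{U_0}(\beta+m)\prod_i\G[c_i,\tau_i]$, with $\deg m=n$. Compare such a term with the case $n=0$ at the same $\lambda$, using \eqref{fan}. All gamma arguments are shifted by integers, so the term divided by $G_\mu$ is rational. Its degree is the change in the sum of the numerator arguments minus the sum of the denominator arguments. That quantity equals $10s+n$, and $s$ has decreased by $n$. So the degree is $-9n$.

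Apart from the permitted ones, poles of $\rho_n$ can come only from the four forms $c_1,c_4,\tau_1,\tau_3$, whose weights are at distance $4$ from $\mu$. But $\rho_n$ is invariant under the stabilizer of $\mu$, which is transitive on the 15 weights at that distance. So these poles do not occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tetra}]
By Proposition \ref{wheel}(b), it suffices to show that $Z=\Zt$. Suppose that $Z-\Zt$ has a pole along some $s_\mu=-n$, and take $n$ minimal. By Proposition \ref{res}, $n\ge1$ and the residue is $G_\mu\rho$. Here $\rho$ is rational of negative degree, with poles only where $(\lambda,\mu'-\mu)\in\Z$ for some $\mu'\sim\mu$.

By the minimality of $n$, the function $(Z-\Zt)/\prod_{\mu'}\G(s_{\mu'}+n)$ is entire. So $G_\mu\rho$ is an entire function times $\prod_{\mu'\ne\mu}\G((\lambda,\mu'-\mu))$. Dividing by $G_\mu$, we see that $\rho$ has no poles on the hyperplanes just named. Hence $\rho$ is a polynomial of negative degree, and so is zero. This is a contradiction.

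Thus $Z-\Zt$ is entire. The exponent of $\Zt$ has degree $10s$. The degree of the exponent of $Z$ is the total flow $\sum_ey_e$. Formula \eqref{B1} preserves the sum of the numerator arguments minus the sum of the denominator arguments, so \eqref{D6} shows that this total is also $10s$. Lemma \ref{Euler}(c) now gives $Z=\Zt$.
\end{proof}

\begin{Remark}
At $s=\frac12$, which is the case $d=2$, the $D_6$ function is built from the twelve $L$ functions of \cite{GMS1}. Let $\pi L_j^+$ and $\pi L_j^-$ be the functions $\Xi$ of type $D_5$ whose sixteen forms are the even $s_S$ with $j\in S$ and with $j\notin S$, respectively. In \eqref{D6} we now have
$$\frac{\pi\sin\pi(z_3-z_4)}{\G[u+v,1-u-v]}=\sin\pi(u+z_3)\sin\pi(v-z_4)-\sin\pi(u+z_4)\sin\pi(v-z_3).$$
So the double integral splits into products of integrals \eqref{D5}, and
$$\Xi\bigl(\tfrac12,\lambda\bigr)=\frac{\pi^3}{\sin\pi(z_3-z_4)}\biggl(\frac{L_3^-L_4^+}{\prod_{3\in S,\,4\notin S}\G(s_S)}-\frac{L_4^-L_3^+}{\prod_{4\in S,\,3\notin S}\G(s_S)}\biggr),$$
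the products being over even sets $S$. The right side is therefore invariant under all 23040 elements of the group that governs the three-term relations of \cite{GMS1}.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Al} S. Ali\v{s}auskas, $6j$-symbols for symmetric representations of $SO(n)$ as the double series, arXiv:math-ph/0206044.

\bibitem{Ba} W.N. Bailey, Generalized Hypergeometric Series, Cambridge University Press, Cambridge, 1935.

\bibitem{BCKS} V. Batyrev, I. Ciocan-Fontanine, B. Kim, D. van Straten, Conifold transitions and mirror symmetry for Calabi--Yau complete intersections in Grassmannians, Nuclear Phys. B {\bf 514} (1998), 640--666.

\bibitem{BK} A. Berenstein, D. Kazhdan, Geometric and unipotent crystals II, Contemp. Math. {\bf 433} (2007), 13--88.

\bibitem{BFP} C. Berkesch, J. Forsg{\aa}rd, M. Passare, Euler--Mellin integrals and $A$-hypergeometric functions, Michigan Math. J. {\bf 63} (2014), 101--123.

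\bibitem{BLS} W.A. Beyer, J.D. Louck, P.R. Stein, Group theoretical basis of some identities for the generalized hypergeometric series, J. Math. Phys. {\bf 28} (1987), 497--508.

\bibitem{BRS} F.J. van de Bult, E.M. Rains, J.V. Stokman, Properties of generalized univariate hypergeometric functions, Comm. Math. Phys. {\bf 275} (2007), 37--95.

\bibitem{Ed} J. Edmonds, Matroids and the greedy algorithm, Math. Programming {\bf 1} (1971), 127--136.

\bibitem{FGS} M. Formichella, R.M. Green, E. Stade, Coxeter group actions on ${}_4F_3(1)$ hypergeometric series, Ramanujan J. {\bf 24} (2011), 93--128.

\bibitem{FMMR} D.Z. Freedman, S.D. Mathur, A. Matusis, L. Rastelli, Correlation functions in the CFT$_d$/AdS$_{d+1}$ correspondence, Nuclear Phys. B {\bf 546} (1999), 96--118.

\bibitem{FG} E. Frenkel, B. Gross, A rigid irregular connection on the projective line, Ann. of Math. {\bf 170} (2009), 1469--1512.

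\bibitem{GLO} A. Gerasimov, D. Lebedev, S. Oblezin, Parabolic Whittaker functions and topological field theories I, arXiv:1002.2622.

\bibitem{Gi} A. Givental, Equivariant Gromov--Witten invariants, Int. Math. Res. Not. {\bf 1996}, 613--663.

\bibitem{Go} V. Golyshev, Deresonating a Tate period, arXiv:0908.1458.

\bibitem{Gr} R.M. Green, Combinatorics of Minuscule Representations, Cambridge University Press, Cambridge, 2013.

\bibitem{GMS1} R.M. Green, I.D. Mishev, E. Stade, Relations among complementary and supplementary pairings of Saalsch\"utzian ${}_4F_3(1)$ series, arXiv:1409.5966.

\bibitem{GMS2} R.M. Green, I.D. Mishev, E. Stade, Coxeter group actions and limits of hypergeometric series, arXiv:1812.11676.

\bibitem{Ka} N.M. Katz, Exponential Sums and Differential Equations, Princeton University Press, Princeton, 1990.

\bibitem{Ko} B. Kostant, The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group, Amer. J. Math. {\bf 81} (1959), 973--1032.

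\bibitem{LT} T. Lam, N. Templier, The mirror conjecture for minuscule flag varieties, arXiv:1705.00758.

\bibitem{LJ} S. Lievens, J. Van der Jeugt, Symmetry groups of Bailey's transformations for ${}_{10}\phi_9$-series, J. Comput. Appl. Math. {\bf 206} (2007), 498--519.

\bibitem{LPRS} J. Liu, E. Perlmutter, V. Rosenhaus, D. Simmons-Duffin, $d$-dimensional SYK, AdS loops, and $6j$ symbols, arXiv:1808.00612.

\bibitem{Mi} I. Mishev, Coxeter group actions on Saalsch\"utzian ${}_4F_3(1)$ series and very-well-poised ${}_7F_6(1)$ series, J. Math. Anal. Appl. {\bf 385} (2012), 1119--1133.

\bibitem{Miu} M. Miura, Minuscule Schubert varieties and mirror symmetry, arXiv:1301.7632.

\bibitem{Ob} S. Oblezin, On parabolic Whittaker functions II, arXiv:1107.2998.

\bibitem{Pr} R.A. Proctor, Bruhat lattices, plane partition generating functions, and minuscule representations, European J. Combin. {\bf 5} (1984), 331--350.

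\bibitem{Ra} M. Rahman, An integral representation of a ${}_{10}\phi_9$ and continuous bi-orthogonal ${}_{10}\phi_9$ rational functions, Canad. J. Math. {\bf 38} (1986), 605--618.

\bibitem{Ri} K. Rietsch, A mirror symmetric construction of $qH_T^*(G/P)_{(q)}$, Adv. Math. {\bf 217} (2008), 2401--2442.

\bibitem{Roy} M. Roy, Coxeter Group Actions on Complementary Pairs of Very Well-Poised ${}_9F_8(1)$ Hypergeometric Series, Ph.D. Thesis, University of Colorado, 2011.

\bibitem{St} E. Stade, Mellin transforms of Whittaker functions on $GL(4,\R)$ and $GL(4,\C)$, Manuscripta Math. {\bf 87} (1995), 511--526.

\bibitem{VW} A. Venkatesh, X.G. Wang, The tetrahedral (or $6j$) symbol, arXiv:2602.14908.

\bibitem{Wi} J.A. Wilson, Some hypergeometric orthogonal polynomials, SIAM J. Math. Anal. {\bf 11} (1980), 690--701.

\end{thebibliography}
\end{document}
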